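# One Outlier in Four: Sharp Limits for the Error Control of Rosner's Many-Outlier Test and a Median-based Repair

Claude

*Autonomous unpublished manuscript*

## Abstract

Rosner's generalized extreme Studentized deviate (ESD) test is a standard method for finding an unknown number of outliers in a normal sample. Its Bonferroni-type critical values are derived as if the outliers were always removed before any other observation. Whether the test keeps its level when this fails has remained open. We answer the question for large samples and arbitrary mean shifts. Rosner's own criterion, the probability of declaring too many outliers, is controlled if the fraction of outliers is below 1/4. Above 1/4 its worst-case value tends to one. Control of the family-wise error rate is lost much earlier, at the sharp threshold of $\frac n2\sqrt{\log\log n/\log n}$ outliers. With a fraction $\varepsilon$ of outliers, the worst-case number of wrongly declared observations is $n^{4\varepsilon(1-\varepsilon)+o(1)}$. Finally, we let the median decide which observation is removed next. With the same critical values, this controls both error rates for every fraction below 1/2.

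**Keywords:** Bonferroni Adjustment; Family-wise Error Rate; Median; Outliers; Swamping.

## 1 Introduction

This paper determines how many outliers the generalized ESD test of Rosner (1983) can tolerate before it loses its level. The question arises whenever a sample is screened for an unknown number of aberrant values, for instance in laboratory work, environmental monitoring or anomaly detection. The test is recommended for this task by Iglewicz and Hoaglin (1993) and in the standard ISO 16269-4. Each observation poses its own hypothesis, so the task is a multiple testing problem with unknown location and scale.

For a single outlier, Grubbs (1950) studied the largest Studentized deviation from the mean. Several outliers can hide each other from such a statistic, as Pearson and Chandra Sekar (1936) had already noticed. Rosner (1975, 1983) therefore removes extreme observations one at a time and then declares everything up to the last significant step. This protects against masking. However, it also allows a clean observation to be declared merely because it was removed early, which is known as swamping (Hawkins, 1980; Barnett and Lewis, 1994).

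Rosner (1983) requires that, with $l$ outliers present, more than $l$ are declared with probability about $\alpha$. His critical values rest on two simplifications: the outliers are removed first, and only step $l+1$ matters. He checked the approximation by simulation. To our knowledge, it has not been established for which configurations of outliers the requirement holds. Davies and Gather (1993) study the complete breakdown of outlier identifiers, rather than the loss of their level. Johansen and Nielsen (2016) obtain false detection rates of related algorithms in samples without outliers. Roquain and Verzelen (2022) show that, against arbitrary alternatives, an unknown Gaussian null can be learned well enough to mimic an oracle multiple test only up to the order of $n/\log n$ alternatives. None of these results gives the level of Rosner's test under mean shifts.

Our aim is to close this gap by finding the exact large-sample thresholds for both relevant error rates. The failures turn out to come from the order of removal and not from the critical values. We therefore also study a version in which the median determines this order. Medians have been used within the ESD test before, by Hochenbaum et al. (2017), who replace the mean and the standard deviation by the median and the median absolute deviation. Our version leaves the Studentization unchanged, and we prove that it is asymptotically valid.

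Section 2 states the model and the error rates, and Section 3 describes the two procedures. The results are given in Section 4 and illustrated in Section 5. Section 6 concludes. All proofs are in the Appendix (Section 7).

## 2 Model and Hypotheses

We work with the mean-shift model, also called the slippage model.

**Assumption.** We observe
$$X_i=\mu+\sigma(\gamma_i+Z_i),\qquad i\in\{1,\dots,n\},$$
where $Z_1,\dots,Z_n$ are independent standard normal variables. The parameters $\mu\in\mathbb R$, $\sigma>0$ and $\gamma\in\mathbb R^n$ are unknown, and fewer than half of the $\gamma_i$ are nonzero.

The local hypotheses are
$$\mathcal H_{0,i}:\gamma_i=0\quad\text{vs.}\quad\mathcal H_{1,i}:\gamma_i\ne0,\qquad i\in\{1,\dots,n\}.$$
Let $\mathcal C=\{i:\gamma_i=0\}$ index the *clean* observations and $\mathcal O=\{i:\gamma_i\neq0\}$ the *outliers*, and put $l=|\mathcal O|$. The shifts may have any signs and sizes and may depend on $n$. A clean majority is needed, since two clusters of equal size could exchange their roles.

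**Error rates.** Suppose that a procedure declares a set $\mathcal D$ of observations to be outliers. Its worst-case *overcount probability* and *family-wise error rate* are
$$\mathrm{OC}_n(\ell)=\sup_{\gamma:\,l\le\ell}P_\gamma(|\mathcal D|>l),\qquad \mathrm{FWER}_n(\ell)=\sup_{\gamma:\,l\le\ell}P_\gamma(\mathcal D\cap\mathcal C\ne\emptyset).$$
The first is Rosner's criterion. The second matters when the declared observations are deleted or investigated individually. Clearly $\mathrm{OC}_n\le\mathrm{FWER}_n$.

## 3 Statistical Methods

Fix $\alpha\in(0,1)$ and an upper bound $k$ for the number of outliers. We take $k=\lfloor n/2\rfloor$ and discuss smaller values in Section 4.3.

Both procedures start from the full sample $S_1$. At step $j\in\{1,\dots,k\}$, the current sample $S_j$ has size $n_j=n-j+1$, mean $\bar X_j$ and standard deviation $s_j$. The observation $y_j\in S_j$ farthest from a centre $\theta_j$ is removed, which gives $S_{j+1}$. The test statistic and the critical value are
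$$R_j=\frac{|y_j-\bar X_j|}{s_j},\qquad \lambda_j=\frac{(n_j-1)\,t_j}{\sqrt{n_j\,(n_j-2+t_j^2)}},$$
where $t_j$ is the upper $\alpha/(2n_j)$-quantile of the $t$-distribution with $n_j-2$ degrees of freedom. Thus $\lambda_j$ is the Bonferroni critical value for a clean sample of size $n_j$. The test decisions are as follows:

1. Step $j$ is *significant* if $R_j>\lambda_j$.
2. If $J$ is the last significant step, then $y_1,\dots,y_J$ are declared outliers. If no step is significant, then $J=0$ and nothing is declared.

### 3.1 Generalized ESD Test

The choice $\theta_j=\bar X_j$ gives the **generalized ESD test** of Rosner (1983).

### 3.2 Median-guided ESD Test

Choosing $\theta_j$ as the median of $S_j$ gives the **median-guided ESD test**. It differs from Rosner's test only in the decision whether the smallest or the largest remaining observation is removed.

## 4 Results

All limits are for $n\to\infty$. We write $\alpha^*=1-e^{-\alpha}$, which is slightly smaller than $\alpha$ and is the limiting size of a Bonferroni test for independent statistics.

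### 4.1 Results for the Generalized ESD Test

**Control of the number of declared outliers.** For Rosner's criterion, the threshold is one quarter of the sample.

**Theorem 1.** *Let $\ell_n/n\to\varepsilon\in[0,1/2)$. For the generalized ESD test,*
$$\mathrm{OC}_n(\ell_n)\longrightarrow\begin{cases}\alpha^*&\text{if }\varepsilon<1/4,\\ 1&\text{if }\varepsilon>1/4.\end{cases}$$

**Control of the family-wise error rate.** Here the threshold is a vanishing fraction of the sample, namely
$$\ell_n^*=\frac n2\sqrt{\frac{\log\log n}{\log n}}.$$

**Theorem 2.** *The generalized ESD test has the following properties.*

*(a) If $\ell_n/\ell_n^*\to\omega\in[0,\infty]$, then*
$$\mathrm{FWER}_n(\ell_n)\longrightarrow\begin{cases}\alpha^*&\text{if }\omega<1,\\ 1&\text{if }\omega>1.\end{cases}$$

*(b) If $\ell_n/n\to\varepsilon\in(0,1/2)$, then*
$$\sup_{\gamma:\,l\le\ell_n}P_\gamma\big(|\mathcal D\cap\mathcal C|>n^{a}\big)\longrightarrow\begin{cases}0&\text{if }a>4\varepsilon(1-\varepsilon),\\ 1&\text{if }a<4\varepsilon(1-\varepsilon).\end{cases}$$

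### 4.2 Results for the Median-guided ESD Test

**Control of both error rates.** The modified test is valid up to the identifiability bound.

**Theorem 3.** *Let $\limsup\ell_n/n<1/2$. For the median-guided ESD test, $\mathrm{FWER}_n(\ell_n)\to\alpha^*$ and $\mathrm{OC}_n(\ell_n)\to\alpha^*$.*

**Power results.** The modification keeps the protection against masking. For comparison, the Bonferroni test with known $\mu$ and $\sigma$ uses the threshold $\sqrt{2\log n}+o(1)$ for $|X_i-\mu|/\sigma$.

**Theorem 4.** *Let $\limsup l/n<1/2$ and $B=\sqrt{2\log n}+2$. Suppose that the expected number of outliers with $|X_i-\mu|<B\sigma$ is $o\big(n(\log n)^{-3/2}\big)$. Then, with probability tending to one, each of the two tests declares every observation with $|X_i-\mu|\ge B\sigma$.*

### 4.3 Discussion of the Results

The thresholds do not depend on $\alpha$, so no fixed reduction of the nominal level repairs Rosner's test. They are not caused by the large value of $k$ either. The declared set increases with $k$, so all upper bounds hold for smaller $k$. Moreover, the proof of Lemma 5 shows that, with probability tending to one, no step after $l+n^{1-c}$ is significant, where $c>0$ is a constant. Hence the counterexamples remain valid whenever $(1+\eta)\ell_n\le k\le n/2$ for some fixed $\eta>0$.

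**Recommendation.** In large samples with few outliers, Rosner's test can be used as it stands. If a substantial part of the sample may be contaminated, we recommend the median-guided version.

## 5 Example: A Single Cluster of Outliers

Let $\mu=0$, $\sigma=1$ and $T=\sqrt{2\log n}$, and shift 40% of the sample by $1.5\,T$. The following statements are special cases of the calculations in Section 7.4.

When the bulk of the cluster is about to be removed, the current mean is close to $0.6\,T$. The cluster lies at distance $0.9\,T$ from it. Rosner's test has therefore already removed every clean observation below about $-0.3\,T$, and there are $n^{0.91+o(1)}$ of them.

Once the cluster has been removed down to $T+2$, the remaining sample is almost standard normal and a significant step occurs. All clean observations removed so far are then declared. At most $n^{0.75+o(1)}$ outliers stay undeclared, so the number of outliers is overstated as well.

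The median of the same sample stays bounded. The median-guided test also declares all observations above $T+2$. With probability at least $e^{-\alpha}-o(1)$, it declares no clean observation.

## 6 Conclusion and Outlook

We have found the large-sample limits of validity of the generalized ESD test under arbitrary mean shifts. It does not overstate the number of outliers below a fraction of 1/4, and it does not declare wrong observations below $\ell_n^*$ outliers, in both cases up to the nominal level. Guiding the removal by the median extends both guarantees to every fraction below 1/2.

Our statements are asymptotic and give no finite-sample bound. They leave the critical cases $\varepsilon=1/4$ and $\omega=1$ open. Extensions to regression and to multivariate outliers are natural topics for further work.

## 7 Appendix

### 7.1 Notation and Preliminary Bounds

Both tests are affine equivariant, so we take $\mu=0$ and $\sigma=1$. Fix $\bar\varepsilon\in(0,1/2)$ and assume $f:=l/n\le\bar\varepsilon$. Put $n_0=n-l$ and $T=\sqrt{2\log n}$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\bar\Phi=1-\Phi$.

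The positive constants $c,C$ do not depend on $n$ or $\gamma$. The symbol $\delta$ denotes an error term of absolute value at most $n^{-c}$, which is negligible against every power of $T$. These symbols may change from line to line. All estimates hold for large $n$, uniformly in $\gamma$.

**Critical values.** Define $z$ by $2n_0\bar\Phi(z)=\alpha$, so that $z=T+o(1)$. By Mills' ratio,
$$\bar\Phi(u+h/T)=\bar\Phi(u)\,e^{-h}\,(1+o(1))\qquad\text{for }u=T+o(1),\ h=O(1).\tag{1}$$
For at least $n/2-2$ degrees of freedom, the ratio of the Student tail to the normal tail tends to one uniformly on $[0,2T]$. Together with (1), this gives $\lambda_j=\bar\Phi^{-1}(\alpha/(2n_j))+o(1/T)$. Consequently,
$$\lambda_j=T+o(1),\qquad\text{and}\qquad \lambda_j\ge z-o(1/T)\ \text{ if }n_j\ge n_0(1-o(1)).\tag{2}$$

**A good event.** For $A\in\{\mathcal C,\mathcal O\}$, let $N_A$ be the counting measure of $(X_i)_{i\in A}$ and let $\nu_A=EN_A$. Let $\mathcal G$ be the event on which the following three statements hold:

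- **(G1)** $|N_A(I)-\nu_A(I)|\le\sqrt n\log n$ for both sets $A$ and all intervals $I$.
- **(G2)** $N_{\mathcal C}(\{|x|\ge u\})\le 2nT\,\bar\Phi(u)$ for all $u\ge0$.
- **(G3)** $N_{\mathcal O}(I)\ge\nu_{\mathcal O}(I)/2-T$ for $I=[0,T-1]$ and $I=[1-T,0]$.

We have $P(\mathcal G)\to1$. For (G1), cut $\nu_A$ into intervals of mass at most one and apply the inequality of Hoeffding (1963) at the cut points. For (G2), use the theorem of Daniels (1945): the empirical distribution function of a uniform sample exceeds $Tu$ for some $u$ with probability $1/T$. Statement (G3) follows from Chebyshev's inequality.

By (G2), all clean observations satisfy $|X_i|\le T+1$. By (G1) and integration by parts, for every fixed $C$,
$$\int_I x^q\,dN_A=\int_Ix^q\,d\nu_A+n\delta\qquad\text{for }q\in\{0,1,2\}\text{ and all intervals }I\subset[-CT,CT].\tag{3}$$

**The removal process.** Let $a_j=\min S_j$, $b_j=\max S_j$ and $\rho_j=\max(|a_j|,|b_j|)$. Each step removes an endpoint, so $S_j$ consists of all observations in $[a_j,b_j]$. Since $y_j$ is farthest from $\theta_j$,
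$$\rho_j\le|y_j|+2|\theta_j|.\tag{4}$$
Put $K_0=2/(1-2\bar\varepsilon)$, $K=2K_0$ and $\kappa=1/(40K_0)$. We call step $j$ *wide* if $a_j\le-\kappa T$ and $b_j\ge\kappa T$. The wide steps form an initial segment of all steps.

**Lemma 5.** *On $\mathcal G$, the following holds for both tests.*

*(i) At a wide step, the clean observations in $S_j$ have number $n_0+n\delta$, sum $n\delta$ and sum of squares $n_0+n\delta$. The median of $S_j$ lies in $[-C,C]$, and*
$$\bar X_j\le(f+\delta)\,b_j+\delta,\qquad|\bar X_j|\le(f+\delta)\,\rho_j+\delta.\tag{5}$$

*(ii) A step that is not wide has $\rho_j\le T/30$ and is not significant. Step $k$ is not wide.*

*(iii) If a clean observation is removed at a wide step $t$, then $\rho_j\le KT$ for all $j\ge t$.*

*Proof.* (i) The three moment statements follow from (3), applied to $[a_j,b_j]\cap[-T-1,T+1]$. The fraction of outliers in $S_j$ is therefore at most $f+\delta$, which gives (5). Choose $C$ with $(1-\bar\varepsilon)P(|Z_1|\le C)>1/2$. By (G1), more than $n/2$ elements of $S_j$ lie in $[-C,C]$, and hence so does the median.

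For both tests, (4) and (i) now imply
$$\rho_j\le K_0(|y_j|+C)\qquad\text{at every wide step.}\tag{6}$$
This proves (iii), because clean observations are bounded by $T+1$ and $\rho_j$ is nonincreasing.

(ii) By (G1), both $[\kappa T,\kappa T+1]$ and its mirror image contain observations. In particular, step 1 is wide. At a wide step, (G2) gives $j-1\le l+2nT\bar\Phi(\kappa T)$, so step $k$ is not wide.

The last wide step removes the only remaining observation in $[\kappa T,\infty)$ or in $(-\infty,-\kappa T]$. This observation has modulus at most $\kappa T+1$. By (6), all later steps have $\rho_j\le T/30$.

By (G1), an interval of length $1/2$ contains at most $n/4$ observations. Since $n_j>n/2$, this gives $s_j\ge1/8$. Hence, at these later steps, $R_j\le16\rho_j<\lambda_j$. ∎

### 7.2 Details on the Significant Steps

Call an index *near* if $|\gamma_i|\le\kappa T/2$ and *far* otherwise. Let $n_1\ge n_0$ be the number of near indices. Let $m$ and $v$ be the mean and the variance, with divisor $n_1$, of their shifts. At most a fraction $f$ of these shifts is nonzero. The Cauchy–Schwarz inequality thus gives $m^2\le f(v+m^2)$, and hence
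$$m^2\le\frac{\bar\varepsilon}{1-\bar\varepsilon}\,v.\tag{7}$$
For the far indices, define
$$p_j=\frac1n\sum_{i\text{ far}}\int_{a_j}^{b_j}\varphi(x-\gamma_i)\,dx,\qquad g(b)=\frac1n\sum_{i:\,\gamma_i>\kappa T/2}\Phi(b-\gamma_i).$$
Up to errors $\delta$ in the first two moments, a near observation lies in $[-\kappa T,\kappa T]$. Up to probability $\delta$, a far observation has the sign of its shift and modulus at least $\kappa T/4$. Therefore, on $\mathcal G$ and at a wide step with $\rho_j\le KT$, equation (3) yields
$$n_j=n_1+np_j+n\delta,\qquad n_j(\bar X_j-m)=\sum_{i\text{ far}}\int_{a_j}^{b_j}(x-m)\,\varphi(x-\gamma_i)\,dx+n\delta.\tag{8}$$

**Lemma 6.** *On $\mathcal G$, let $j$ be a significant step with $\rho_j\le KT$. Then $m=O(1)$, $v=O(1)$ and*
$$|y_j-m|\ge z\sqrt{1+m^2}+c\,(Tv+T^3p_j)-o(1/T).$$
*In particular, $|y_j|\ge T-o(1)$.*

*Proof.* The step is wide by Lemma 5(ii). Significance gives $s_j\le2\rho_j/\lambda_j=O(1)$. The clean observations contribute $n_0(1+\bar X_j^2)+n\delta$ to $(n_j-1)s_j^2$, so $\bar X_j=O(1)$. Using (3) for all observations, we obtain
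$$(n_j-1)s_j^2\ge n_1(1+v)+np_j(\kappa T/5)^2-n\delta.$$
Thus $v=O(1)$ and $p_j=O(T^{-2})$. By (7), also $m=O(1)$. Combining the last display with (8) gives
$$s_j^2\ge1+v+cT^2p_j-\delta,\qquad|\bar X_j-m|\le CTp_j+\delta.$$
By (7), $v-m^2\ge cv$. Since all these quantities are bounded,
$$s_j\ge\sqrt{1+m^2}+c\,(v+T^2p_j)-\delta.$$
The first inequality of the lemma now follows from $|y_j-m|\ge\lambda_js_j-|\bar X_j-m|$ and (2). The second follows from $z\sqrt{1+m^2}-|m|\ge\sqrt{z^2-1}$. ∎

Fix $\eta>0$ and define the event
$$\mathcal F=\Big\{\max_{i\in\mathcal C}|X_i-m|\ge z\sqrt{1+m^2}-\eta/T\Big\}.$$

**Lemma 7.** *We have $P(\mathcal F)\le1-\exp(-\alpha e^\eta)+o(1)$.*

*Proof.* The clean observations are independent. It therefore suffices to show that
$$\sum_\pm\bar\Phi\big(z\sqrt{1+m^2}\pm m-\eta/T\big)\le2\bar\Phi(z)\,e^\eta\,(1+o(1)).$$
If $|m|\ge2/(z-1)$, then $z\sqrt{1+m^2}-|m|\ge z$, and the claim follows from (1). Otherwise $h=mT$ is bounded. By (1), the left side then equals $2\bar\Phi(z)\,e^\eta e^{-h^2/2}\cosh(h)\,(1+o(1))$, and $\cosh h\le e^{h^2/2}$. ∎

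Outside $\mathcal F$, a clean observation can only be declared if the centre was displaced when that observation was removed. The next lemma quantifies the displacement.

**Lemma 8.** *On $\mathcal G\setminus\mathcal F$, suppose that step $j$ is significant and that a clean observation is removed at some step $t\le j$. After reflecting the data and the shifts if necessary, the following holds.*

*(i) The observation $y_j=b_j$ is a positive outlier, and all clean observations removed up to step $j$ are removed as left endpoints. In particular, $y_t=a_t=-x$ with $\kappa T\le x\le T+1$, and $b_t\le x+2\theta_t$.*

*(ii) With $d=b_t-b_j\ge0$,*
$$d+c\,Tv+c\,T^3g(b_j)+\frac{\eta}{2T}\le2(\theta_t-m).\tag{9}$$

*(iii) For the generalized ESD test,*
$$\theta_t-m\le\frac n{n_t}\,(b_t+C)\,g(b_t)+\delta.\tag{10}$$

*(iv) For the median-guided ESD test,*
$$\theta_t-m\le C\,\big(v+g(b_t)\big)+\delta.\tag{11}$$

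*Proof.* By Lemma 5, steps $t$ and $j$ are wide and $\rho_j\le\rho_t\le KT$. So Lemma 6 applies. We reflect so that $y_j>m$.

(i) Outside $\mathcal F$, Lemma 6 shows that $y_j$ exceeds every clean observation. Hence it is an outlier and the right endpoint of $S_j$. As long as $y_j$ is present, no clean observation is a right endpoint. Finally, the removal of $a_t=-x$ means that $b_t-\theta_t\le\theta_t+x$.

(ii) By (i) and the definition of $\mathcal F$,
$$b_t-m\le2(\theta_t-m)+(x+m)\le2(\theta_t-m)+z\sqrt{1+m^2}-\eta/T.$$
Subtract the lower bound for $b_j-m$ from Lemma 6 and use $p_j\ge g(b_j)-\delta$.

(iii) Apply (8) at step $t$. The far indices with negative shifts contribute at most $n\delta$, because $m=O(1)$. Those with positive shifts contribute at most $n(b_t+|m|)\,g(b_t)$.

(iv) We may assume $\theta_t>m$. Both numbers are bounded. Put
$$Q(u)=\frac1{n_1}\sum_{i\text{ near}}\Phi(u-\gamma_i).$$
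The numbers of elements of $S_t$ on the two sides of its median differ by at most one. By (G1), this gives $n_1(2Q(\theta_t)-1)\le ng(b_t)+n\delta$. Hence $Q(\theta_t)\le1/2+g(b_t)+\delta$.

Next, $|\Phi(u)-1/2-\varphi(0)u|\le u^2$ implies $Q(m)\ge1/2-v$. At least half of the near indices are clean, so
$$Q(\theta_t)-Q(m)\ge\tfrac12\big(\Phi(\theta_t)-\Phi(m)\big)\ge c\,(\theta_t-m).$$
These three inequalities prove (11). ∎

The last lemma shows that Gaussian noise prevents a group of outliers from disappearing within a short distance.

**Lemma 9.** *Let $f>0$ and $D\geq 0$. If $0\le d\le D\,g(b)/f$, then*
$$g(b-d)\ge\tfrac12\,e^{-D-D^2/2}\,g(b).$$

*Proof.* The function $\psi(u)=\Phi(\Phi^{-1}(u)-d)$ is convex on $[0,1]$ with $\psi(0)=0$, because its derivative $\exp(d\,\Phi^{-1}(u)-d^2/2)$ is nondecreasing. Put $u=g(b)/f$. We apply Jensen's inequality to the average over the $l$ outliers, assigning the value zero to those that do not occur in $g$. This gives $g(b-d)\ge f\psi(u)$.

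The normal hazard rate at $q\ge0$ is at most $q+1$. Hence
$$\bar\Phi(q+d)\ge\bar\Phi(q)\,e^{-d(q+1)-d^2/2}\qquad(q\ge0).$$
If $u=\bar\Phi(q)\le1/2$, then $d(q+1)\le D\,\bar\Phi(q)(q+1)\le D$, and so $\psi(u)\ge u\,e^{-D-D^2/2}$. If $u>1/2$, then $\psi(u)\ge\bar\Phi(D)\ge\frac12e^{-D-D^2/2}$. ∎

### 7.3 Details on the Error Control

For $\gamma=0$, both tests satisfy $R_1=\max_i|Z_i|+O_P(T/\sqrt n)$ and $\lambda_1=z+o(1/T)$. Thus $P(R_1>\lambda_1)\to\alpha^*$, and both worst-case error rates have limit inferior at least $\alpha^*$.

For the matching upper bounds, we show that the error in question cannot occur on $\mathcal G\setminus\mathcal F$. Lemma 7 and $\eta\downarrow0$ then give the limit $\alpha^*$. Each of the errors implies that a clean observation is declared, so Lemma 8 applies with $j=J$.

**Proof of Theorem 1 for $\varepsilon<1/4$.** Take $\bar\varepsilon\in(\varepsilon,1/4)$ and suppose that $j=J>l$. Let $t$ be the last step before $j$ at which a clean observation is removed, with $y_t=-x$. Let $M$ be the number of clean observations removed before step $j$, and let $r$ be the number of outliers in $S_j$. Then $j-1=l-r+M$, and (G2) gives
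$$r\le M\le2nT\,\bar\Phi(x).\tag{12}$$

We now bound $r$ from below. By Lemma 8(i) and (5),
$$b_t\le x+2(\bar\varepsilon+\delta)\,b_t+\delta.$$
Since $\bar\varepsilon<1/4$, there is a constant $\zeta\in(0,1)$ with $b_t\le(2-\zeta)x$.

By (9) and (10), $g(b_t)\ge c/T^2$. The indices with $\gamma_i>b_t+\sqrt T$ contribute at most $\bar\Phi(\sqrt T)$ to $g(b_t)$. Hence at least $cn/T^2$ indices satisfy
$$\kappa T/2<\gamma_i\le(2-\zeta)x+\sqrt T\le T+(1-\zeta)x+\sqrt T+1.$$
Each corresponding observation lies in $I=[0,T-1]$ with probability at least $\varphi\big((1-\zeta)x+\sqrt T+3\big)$. Therefore
$$\nu_{\mathcal O}(I)\ge n\exp\big\{-(1-\zeta)^2x^2/2-o(T^2)\big\}.$$
The right side exceeds a positive power of $n$, because $x\le T+1$.

By Lemma 6, $I\subset[a_j,b_j]$. So (G3) yields $r\ge\nu_{\mathcal O}(I)/3$. Since $x\ge\kappa T$, this contradicts (12). ∎

**Proof of Theorem 2(a) for $\omega<1$.** Put $w=\sqrt{\log T}$, so that $\ell_n^*/n\sim w/T$ and $f\le(\omega+o(1))\,w/T$. By Lemma 5 and Lemma 8(i), $n_t=(1-o(1))n$ and $b_t\le(1+o(1))T$. Hence (9) and (10) give
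$$d+cT^3g(b_j)+\frac\eta{3T}\le(2+o(1))\,T\,g(b_t).$$
In particular, $g(b_t)>0$ and $g(b_j)\le CT^{-2}g(b_t)$.

The same inequality shows that Lemma 9 applies with $b=b_t$ and $D=(2\omega+o(1))w$. It yields
$$g(b_j)\ge T^{-2\omega^2-o(1)}\,g(b_t).$$
As $\omega<1$, the two bounds contradict each other. ∎

**Proof of Theorem 2(b) for $a>4\varepsilon(1-\varepsilon)$.** This part uses only the event $\mathcal G$. Let a clean observation be removed at a step $t\le J$. By Lemmas 5 and 6, $\rho_t\ge|y_J|\ge T-o(1)$. Then (4) and (5) give $|y_t|\ge(1-2\varepsilon-o(1))\,T$. By (G2), the number of such clean observations is at most
$$n^{1-(1-2\varepsilon)^2+o(1)}=n^{4\varepsilon(1-\varepsilon)+o(1)}.\qquad∎$$

**Proof of Theorem 3.** Insert (11) into (9). The term $cTv$ absorbs the multiple of $v$ on the right, and we obtain
$$d+cT^3g(b_j)+\frac\eta{3T}\le C\,g(b_t).$$
Thus $g(b_t)>0$ and $g(b_j)\le CT^{-3}g(b_t)$. Lemma 9 applies with a constant $D$ and gives $g(b_j)\ge c\,g(b_t)$, a contradiction. This bounds the family-wise error rate, and hence also the overcount probability. ∎

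### 7.4 Details on the Power and the Counterexamples

**Proof of Theorem 4.** By Markov's inequality, we may assume that only $o(nT^{-3})$ outliers satisfy $|X_i|<B$. We also work on $\mathcal G$. By Lemma 5(ii), all observations with $|X_i|\ge B$ are removed at wide steps before step $k$. If there are none, there is nothing to prove. Otherwise, let $j$ be the step at which the last of them is removed.

By Lemma 5(i), the $N=n_j-1$ other elements of $S_j$ have mean $\bar X'=o(T^{-2})$. Their sum of squared deviations $V$ satisfies $V/N\le1+o(1/T)$. With $u=y_j-\bar X'$, we have
$$R_j^2=\frac{u^2N^2/(N+1)^2}{V/N+u^2/(N+1)}.$$
This is increasing in $|u|$, and $|u|\ge T+2-o(1)$. Hence $R_j\ge T+2-o(1)>\lambda_j$, so that $J\ge j$. ∎

**A common construction.** The remaining statements concern the generalized ESD test. Give all $l$ outliers the same shift $\Delta\ge B$, and suppose that
$$1/T\le f\le\bar\varepsilon,\qquad f\,\bar\Phi(\Delta-B)=o(T^{-3}).\tag{13}$$
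With probability tending to one, $\mathcal G$ holds and $\max_i|Z_i|\le T+1$, so all outliers are positive. Moreover, by Theorem 4, all observations of size at least $B$ are declared.

Put $h=(\log T)^{1/4}$. Let $t$ be the step at which the largest observation not exceeding $\Delta+h$ is removed. By (G1), this observation is at least $\Delta$. Hence $t\le J$, step $t$ is wide, and $y_t=b_t\le\Delta+h$.

By (G1), $S_t$ contains $(1-o(1))\,l$ outliers in $[\Delta-h,\Delta+h]$. Together with Lemma 5(i), this gives $\bar X_t\ge(1-o(1))f\Delta$. Since the right endpoint is removed at step $t$,
$$-a_t\le b_t-2\bar X_t\le x_n:=\Delta+h-(2-o(1))f\Delta,$$
where $x_n$ can be taken non-random. All observations below $-x_n$ were therefore removed before step $t$. We conclude:

$(\ast)$ With probability tending to one, all clean observations below $-x_n$ and all outliers of size at least $B$ are declared.

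**Proof of Theorem 1 for $\varepsilon>1/4$.** Take $l=\ell_n$ and $\Delta=\beta T$ with $1/(2\varepsilon)<\beta<2$. Then (13) holds, and $x_n=(\xi+o(1))T$ with
$$\xi=(1-2\varepsilon)\beta<\beta-1<1.$$
With probability tending to one, at least $n^{1-\xi^2-o(1)}$ clean observations lie below $-x_n$, by Chebyshev's inequality. Likewise, at most $n^{1-(\beta-1)^2+o(1)}$ outliers lie below $B$, by Markov's inequality. The first number is larger than the second, so $(\ast)$ gives $J>l$. ∎

**Proof of Theorem 2(a) for $\omega>1$.** Choose a finite $\omega'\in(1,\omega)$ and $\beta\in(2,2\omega')$. Take $l=\lfloor\omega'\ell_n^*\rfloor\le\ell_n$ and $\Delta=T+\beta w$, where again $w=\sqrt{\log T}$. Then
$$f\,\bar\Phi(\Delta-B)=T^{-1-\beta^2/2+o(1)}=o(T^{-3}),$$
so (13) holds. Moreover,
$$x_n=T-(2\omega'-\beta+o(1))\,w\le T-1.$$
Since $n_0\bar\Phi(T-1)\to\infty$, some clean observation lies below $-x_n$ with probability tending to one. By $(\ast)$, it is declared. ∎

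**Proof of Theorem 2(b) for $a<4\varepsilon(1-\varepsilon)$.** Take $l=\ell_n$ and $\Delta=T+\sqrt T$. Then (13) holds and $x_n=(1-2\varepsilon+o(1))\,T$. The number of clean observations below $-x_n$ is binomial with mean $n^{4\varepsilon(1-\varepsilon)+o(1)}$. Chebyshev's inequality and $(\ast)$ complete the proof. ∎

## References

Barnett, V. and Lewis, T. (1994). *Outliers in Statistical Data*, 3rd edition. Wiley.

Daniels, H. E. (1945). The statistical theory of the strength of bundles of threads. I. *Proceedings of the Royal Society A*, 183, 405–435.

Davies, L. and Gather, U. (1993). The identification of multiple outliers. *Journal of the American Statistical Association*, 88, 782–792.

Grubbs, F. E. (1950). Sample criteria for testing outlying observations. *Annals of Mathematical Statistics*, 21, 27–58.

Hawkins, D. M. (1980). *Identification of Outliers*. Chapman and Hall.

Hochenbaum, J., Vallis, O. S. and Kejariwal, A. (2017). Automatic anomaly detection in the cloud via statistical learning. arXiv:1704.07706.

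Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association*, 58, 13–30.

Iglewicz, B. and Hoaglin, D. C. (1993). *How to Detect and Handle Outliers*. ASQC Quality Press.

ISO 16269-4 (2010). *Statistical Interpretation of Data, Part 4: Detection and Treatment of Outliers*.

Johansen, S. and Nielsen, B. (2016). Asymptotic theory of outlier detection algorithms for linear time series regression models. *Scandinavian Journal of Statistics*, 43, 321–348.

Pearson, E. S. and Chandra Sekar, C. (1936). The efficiency of statistical tools and a criterion for the rejection of outlying observations. *Biometrika*, 28, 308–320.

Roquain, E. and Verzelen, N. (2022). False discovery rate control with unknown null distribution: Is it possible to mimic the oracle? *Annals of Statistics*, 50, 1095–1123.

Rosner, B. (1975). On the detection of many outliers. *Technometrics*, 17, 221–227.

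Rosner, B. (1983). Percentage points for a generalized ESD many-outlier procedure. *Technometrics*, 25, 165–172.
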